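\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sn}{\mathrm{Sn}}
\newcommand{\BUsix}{BU\langle 6\rangle}

\begin{document}

\title{On Even Cells, Thom Spectra and the Two Multiplications on Periodic Complex Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic complex bordism has two standard $\E_\infty$-ring structures. One comes from its description as a Thom spectrum, and the other from Snaith's description as a localization of the bialgebra $\Sigma^\infty_+BU$. Hahn and Yuan showed that the two agree as $\E_2$-rings and differ as $\E_5$-rings. We settle the remaining cases by proving that they are equivalent as $\E_4$-rings, without localizing or completing. The proof rests on a uniqueness theorem for even periodic $\E_k$-rings built from even cells. Using the Thom diagonal, we then show that the bound is sharp at every prime: the two rings are not $\E_5$-equivalent after any $p$-completion. We also show that Snaith's ring is not an $\E_5$-Thom spectrum and has no $\E_\infty$ complex orientation.
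\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine exactly how much multiplicative structure is shared by the two classical models of periodic complex bordism. The first model is the Thom spectrum $MUP$ of the $J$-homomorphism on $\Z\times BU$. The second is
\[
\Sn=\Sigma^\infty_+BU[\beta^{-1}],
\]
where $\beta$ is the Bott element. Both are $\E_\infty$-rings, and Snaith proved that they are equivalent as homotopy commutative rings \cite{snaith}. Hahn and Yuan discovered that they are different $\E_\infty$-rings \cite{hy}. More precisely, they proved that the two are equivalent as $\E_2$-rings, and used power operations at the prime $2$ to rule out an $\E_5$-equivalence. To our knowledge the cases of $\E_3$ and $\E_4$ have remained open. Our main result (Theorem \ref{thm:main}) is that
\[
MUP\simeq\Sn\quad\text{as }\E_4\text{-rings.}
\]
So the two models are equivalent as $\E_k$-rings if and only if $k\leq 4$. This cannot be proved by refining Snaith's own equivalence, which is not even an $\E_3$-map (Remark \ref{rem:notE3}).

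We make use of Beardsley's description of a Thom ring spectrum as a torsor for a bialgebra \cite{beardsley}. A Thom spectrum over $X$ is a coherent comodule over $\Sigma^\infty_+X$, and the coaction followed by an orientation trivializes it. From this point of view $MUP$ is a torsor and $\Sn$ is a localization of a trivial one. The trivialization has an analogue for a single $\E_k$-cell: we can trade any cell whose attaching map has become null for any other such cell, and this produces the $\E_4$-equivalence. Applied to the whole ring, the trivialization produces an obstruction to an $\E_5$-equivalence.

In Section \ref{sec:even} we prove a general uniqueness theorem (Theorem \ref{thm:unique}). Suppose that two $\E_k$-rings with even homotopy are built from the same periodic ring by attaching a sequence of even cells, and that in each sequence infinitely many attaching maps are null. Then the two rings are equivalent. Even cells have been used to construct structured maps by Chadwick and Mandell \cite{cm}, Hahn and Yuan \cite{hy}, and Hahn and Wilson \cite{hw}. Uniqueness statements for minimal cell constructions go back to Priddy, and are developed by Hu, Kriz and May \cite{hkm}. Our rings are neither connective nor of finite type, so we cannot recognize an equivalence by counting ranks or by minimality. We use instead the back-and-forth method of Cantor and Fra\"iss\'e.

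In Sections \ref{sec:thomcells} and \ref{sec:equivalence} we check the hypotheses of this theorem for $MUP$ and $\Sn$. The even cells come from those of $BSU$ and $\BUsix$. The main work is to find cells with null attaching map. We find pairs of cells, in consecutive even dimensions, whose attaching maps have coprime finite orders. Periodicity lets us rearrange each pair so that one attaching map is zero.

In Section \ref{sec:E5} we show that $MUP$ and $\Sn$ are not equivalent as $\E_5$-rings after completion at any prime (Theorem \ref{thm:E5}). So the difference found by Hahn and Yuan is not special to the prime $2$. The invariant is a higher Hochschild homology, which the Thom isomorphism computes as in the work of Schlichtkrull \cite{sch} and of Rasekh, Stonek and Valenzuela \cite{rsv}.

Finally, in Appendix \ref{appendix}, we use Kochman's formulas for Dyer--Lashof operations to show that $\Sn$ is an $\E_k$-Thom spectrum only for $k\leq 4$ (Proposition \ref{prop:notthom}), and that it receives no $\E_9$-map from $MU$ (Proposition \ref{prop:noorientation}). We do not know whether this last bound is sharp. We also have no formula for our $\E_4$-equivalence, which depends on infinitely many choices.

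\section{Background}\label{sec:background}

We use the language of \cite{ha}. We write $\T$ and $\Sp$ for the $\infty$-categories of spaces and spectra, $\S[X]$ for $\Sigma^\infty_+X$, and $Pic$ for the Picard space of the sphere spectrum. We always assume $2\leq k\leq\infty$, and we write $F$ for the free $\E_k$-ring functor on $\Sp$.

\begin{defi}
An $\E_k$-ring is \textit{even} if its odd homotopy groups vanish, and \textit{periodic} if its graded homotopy ring has a unit of degree $2$.
\end{defi}

\begin{rem}\label{rem:localization}
If $R$ is an $\E_k$-ring and $u\in\pi_{2j}R$, there is an initial $\E_k$-ring $R[u^{-1}]$ under $R$ in which $u$ is invertible, and its homotopy ring is $(\pi_\ast R)[u^{-1}]$; see \cite[Appendix A]{mnn}. In particular this construction is compatible with lowering $k$. We put
\[
P=F(S^2)[u^{-1}],
\]
where $u$ is the generator. A map from $P$ to $R$ is a map of spectra $S^2\to R$ that represents a unit.
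\end{rem}

\begin{rem}\label{rem:thom}
The Thom spectrum functor $\Th\colon\T_{/Pic}\to\Sp$ is symmetric monoidal and preserves colimits \cite{abg}. Its right adjoint takes $R$ to the space $Pic_{/R}$ of pairs consisting of an invertible spectrum $L$ and a map $L\to R$. Passing to algebras gives an adjunction between $\E_k$-spaces over $Pic$ and $\E_k$-rings; compare \cite{acb}.

We also recall that $\Omega^4$ is an equivalence from pointed $3$-connected spaces to grouplike $\E_4$-spaces, and that $\Omega^4\Sigma^4X$ is the free $\E_4$-space on a connected pointed space $X$ \cite{may}, \cite[5.2.6]{ha}. The inclusion of grouplike $\E_4$-spaces into all $\E_4$-spaces preserves colimits, since passing to invertible elements is a right adjoint to it.
\end{rem}

\begin{defi}
Let $MUP$ be the Thom spectrum of the $\E_\infty$-map $J\colon\Z\times BU\to Pic$ taking $V$ to $S^V$. Let $\Sn=\S[BU][\beta^{-1}]$, where $\beta\in\pi_2\Sigma^\infty BU\subset\pi_2\S[BU]$ is the Bott element. In both cases the infinite loop structure is that of Whitney sum.
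\end{defi}

We will need two classical computations.

\begin{thm}[Milnor, Novikov, Snaith \cite{snaith}]\label{thm:snaith}
The rings $MUP$ and $\Sn$ are even.
\end{thm}

\begin{thm}[\cite{stong,singer}; see also {\cite[Section 4]{ahs}}]\label{thm:evenspaces}
The integral homology groups of $BSU$ and of the $5$-connected cover $\BUsix$ of $BU$ are finitely generated and free, and they vanish in odd degrees.
\end{thm}

\section{Even Extensions}\label{sec:even}

In this section all pushouts are formed in $Alg_{\E_k}(\Sp)$. We use the same letter for a homotopy class and for its images under ring maps.

\begin{defi}
Let $D$ be an $\E_k$-ring and $\alpha\colon S^j\to D$ a map of spectra. We write $D\cup_\alpha e$ for the pushout of
\[
\S=F(0)\longleftarrow F(S^j)\longrightarrow D.
\]
We call the cell $e$ \textit{even} if $j$ is odd, and \textit{free} if $\alpha$ is null.
\end{defi}

\begin{lem}\label{lem:moves}
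Let $D$ be an $\E_k$-ring.
\begin{enumerate}
\item Up to equivalence under $D$, the ring $D\cup_\alpha e$ depends only on the class of $\alpha$ in $\pi_jD$.
\item For any map $D\to D'$ we have $D'\sqcup_D(D\cup_\alpha e)\simeq D'\cup_\alpha e$. In particular, two cells whose attaching maps both lie in $\pi_\ast D$ may be attached in either order.
\item If $u\in\pi_2D$ is a unit, then $D\cup_\alpha e\simeq D\cup_{u\alpha}e$ under $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For an $\E_k$-ring $R$ under $D$, the space of maps $D\cup_\alpha e\to R$ under $D$ is the space of nullhomotopies of $S^j\to D\to R$. This gives (1) and (2). The action of $u$ on the left $D$-module $R$ is an equivalence $\Sigma^2R\to R$, natural in $R$. It identifies nullhomotopies of $\alpha$ with nullhomotopies of $u\alpha$, so (3) follows from the Yoneda lemma.
\end{proof}

\begin{rem}
Nullhomotopies of $\alpha$ are acted on by nullhomotopies of $0$. Dually, $D\cup_\alpha e$ has a coaction of the cogroup $D\cup_0e$ in rings under $D$. When $\alpha$ is null, the equivalence $D\cup_\alpha e\simeq D\cup_0e$ is this coaction followed by the map $D\cup_\alpha e\to D$ given by a nullhomotopy. It is the analogue for a single cell of the decomposition of the Thom isomorphism in \cite[Section 4.3]{beardsley}, with the nullhomotopy in the role of the orientation.
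\end{rem}

\begin{defi}
A map $C\to D$ of $\E_k$-rings is a \textit{finite even extension} if it is equivalent under $C$ to a finite composite of even cell attachments. A map $C\to R$ is \textit{saturated} if $R$ is equivalent under $C$ to the colimit of a sequence
\[
C=R_0\to R_1\to R_2\to\cdots,\qquad R_{i+1}\simeq R_i\cup_{\alpha_i}e,
\]
in which all of the cells are even and infinitely many are free. We call such a sequence a \textit{presentation} of the map.
\end{defi}

\begin{rem}\label{rem:compact}
In a presentation, each map $R_i\to R$ is again saturated. If $C$ is periodic, then by Lemma \ref{lem:moves}(3) we may assume that every attaching map has degree $-1$.

A finite even extension of $C$ is a compact object among $\E_k$-rings under $C$. Indeed, it is obtained by finitely many pushouts from the objects $C$ and $C\sqcup F(S^j)$, and these are compact because the forgetful functor to $\Sp$ preserves filtered colimits.
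\end{rem}

\subsection{Uniqueness of Saturated Extensions}

\begin{prop}\label{prop:exchange}
Let $C$ be periodic, let $C\to R$ be saturated, and suppose that $R$ is even. For every finite even extension $C\to C'$ there is a saturated map $C'\to R$ under $C$.
\end{prop}

\begin{proof}
By induction we may assume that $C'=C\cup_\alpha e$ with $\alpha\in\pi_{-1}C$. Choose a presentation $(R_i)$ of $C\to R$ with attaching maps of degree $-1$. Since $\pi_{-1}R=0$, the class $\alpha$ vanishes in $R_i$ for all large $i$. Choose such an $i$ for which the next cell is free. By Lemma \ref{lem:moves} there are equivalences under $R_i$
\[
R_{i+1}\simeq R_i\cup_0e\simeq R_i\cup_\alpha e\simeq R_i\sqcup_CC'.
\]
The resulting map $C'\to R_{i+1}$ is a pushout of $C\to R_i$, so it is a finite even extension. Following it by the saturated map $R_{i+1}\to R$ gives a saturated map $C'\to R$ under $C$.
\end{proof}

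\begin{thm}\label{thm:unique}
Let $C$ be a periodic $\E_k$-ring, and let $C\to R$ and $C\to R'$ be saturated maps to even $\E_k$-rings. Then $R$ and $R'$ are equivalent as $\E_k$-rings under $C$.
\end{thm}

\begin{proof}
All maps and homotopies in this proof are under $C$. Fix presentations $(R_i)$ and $(R'_i)$. We will construct finite even extensions
\[
C=C_0\to C_1\to C_2\to\cdots
\]
and saturated maps $f_n\colon C_n\to R$ and $f'_n\colon C_n\to R'$, each extending the previous one. We write $\iota$ for any structure map in the sequences $(C_n)$ and $(R_i)$, including the maps $R_i\to R$. For each even $n$ we will also construct an index $i_n\geq n$, increasing with $n$, and maps
\[
C_n\xrightarrow{g_n}R_{i_n}\xrightarrow{h_n}C_{n+1}
\]
satisfying
\begin{equation}\label{eq:intertwine}
\iota g_n\simeq f_n,\qquad g_n\iota h_{n-2}\simeq\iota\ \ (n>0),\qquad f_{n+1}h_n\simeq\iota,\qquad h_ng_n\simeq\iota.
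\end{equation}

Suppose that $n$ is even and that we have $C_n$, $f_n$ and $f'_n$. Since $C_n$ is compact, $f_n$ lifts to a map $g_n\colon C_n\to R_{i_n}$ for some large $i_n$. If $n>0$, the two maps $g_n\iota h_{n-2}$ and $\iota$ out of $R_{i_{n-2}}$ become homotopic in $R$. Their source is compact, so they are homotopic once we enlarge $i_n$.

Now choose a presentation of $f_n$. Since $R_{i_n}$ is compact, $\iota\colon R_{i_n}\to R$ lifts to a map $h_n$ into some stage of this presentation. The composite $h_ng_n$ and the structure map out of $C_n$ become homotopic in $R$, so they are homotopic at a later stage. Let $C_{n+1}$ be that stage and let $f_{n+1}$ be its map to $R$, which is saturated. Proposition \ref{prop:exchange} extends $f'_n$ to a saturated map $f'_{n+1}\colon C_{n+1}\to R'$. This completes the step for even $n$. For odd $n$ we make the same construction with $R$ and $R'$ interchanged.

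Let $C_\infty$ be the colimit of the $C_n$, with its maps $f\colon C_\infty\to R$ and $f'\colon C_\infty\to R'$. Every element of $\pi_\ast R$ comes from some $R_{i_n}$, so the third relation in \eqref{eq:intertwine} shows that $\pi_\ast f$ is surjective. The second and fourth relations give $g_m\iota\simeq\iota g_n$ for even $m\geq n$. Suppose that $n$ is even and that $x\in\pi_\ast C_n$ satisfies $f_nx=0$. Then $g_nx$ vanishes in $R_{i_m}$ for some even $m\geq n$. The image of $x$ in $C_{m+1}$ is therefore $h_mg_m\iota x=h_m\iota g_nx=0$. So $\pi_\ast f$ is injective. By symmetry $f'$ is also an equivalence.
\end{proof}

\subsection{Free Cells from Torsion Attaching Maps}

The following proposition is the source of the free cells in our examples.

\begin{prop}\label{prop:freecell}
Let $D$ be periodic, and let $\alpha\in\pi_\ast D$ and $\alpha'\in\pi_\ast(D\cup_\alpha e)$ have odd degree. Suppose that $N\alpha=0$ and $N'\alpha'=0$ for coprime positive integers $N$ and $N'$, and that $\alpha'$ is in the image of $\pi_\ast D$. Then there is a class $a\in\pi_{-1}D$ and an equivalence under $D$
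\[
D\cup_\alpha e\cup_{\alpha'}e\simeq D\cup_ae\cup_0e.
\]
\end{prop}

\begin{proof}
By periodicity we may assume that $\alpha$ and $\alpha'$ both have degree $-1$. Since $\alpha$ vanishes in $D[1/N]$, the map $D\to D[1/N]$ factors through $D\cup_\alpha e$. So every element of the kernel of $\pi_\ast D\to\pi_\ast(D\cup_\alpha e)$ is killed by a power of $N$.

Let $b\in\pi_{-1}D$ lift $\alpha'$. Then $N'b$ lies in this kernel, so $N^sN'b=0$ for some $s$. Choose an integer $\lambda$ with $\lambda N^s\equiv1\pmod{N'}$, and put $c=\lambda N^sb$. Then $c$ also lifts $\alpha'$, and $N'c=0$.

Put $a=\alpha+c$. Its image in $D\cup_\alpha e$ is $\alpha'$, so Lemma \ref{lem:moves} gives
\[
D\cup_\alpha e\cup_{\alpha'}e\simeq D\cup_\alpha e\cup_ae\simeq D\cup_ae\cup_\alpha e.
\]
In $\pi_{-1}(D\cup_ae)$ we have $\alpha=-c$. This class is killed by both $N$ and $N'$, so it is zero.
\end{proof}

\section{The Two Forms of Periodic Complex Bordism}

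\subsection{Cells in Thom Spectra}\label{sec:thomcells}

In this subsection and the next we take $k=4$. Bott periodicity gives equivalences of infinite loop spaces $\Omega^4BSU\simeq\Z\times BU$ and $\Omega^4\BUsix\simeq BU$. We treat the two rings together by letting $(Y,\xi)$ be either of the following pairs, in which $\xi\colon\Omega^4Y\to Pic$ is an $\E_4$-map:
\begin{itemize}
\item the \textit{Thom case}, where $Y=BSU$ and $\xi=J$;
\item the \textit{Snaith case}, where $Y=\BUsix$ and $\xi$ is constant at $\S$.
\end{itemize}
By Theorem \ref{thm:evenspaces} we may take $Y$ to be a CW complex of finite type with cells only in even dimensions. Let $Y_r$ be its $2r$-skeleton. The first nontrivial skeleton is a sphere $Y_{r_0}=S^{2r_0}$, where $r_0=2$ in the Thom case and $r_0=3$ in the Snaith case.

\begin{defi}
For a pointed $3$-connected space $Z$ over $Y$, let $T(Z)$ be the Thom $\E_4$-ring of $\Omega^4Z\to\Omega^4Y\to Pic$.
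\end{defi}

By Remark \ref{rem:thom}, the functor $T$ preserves colimits. Its value on $Y$ is $MUP$ in the Thom case and $\S[BU]$ in the Snaith case.

\begin{lem}\label{lem:bottom}
In the Thom case $T(Y_{r_0})\simeq P$. In the Snaith case $T(Y_{r_0})\simeq F(S^2)$, and the generator maps to $\beta$.
\end{lem}

\begin{proof}
The space $\Omega^4S^4$ is the free grouplike $\E_4$-space on one point. For the appropriate orientation of $S^4\subset BSU$, the map $J$ takes this point to $S^2$. By Remark \ref{rem:thom}, an $\E_4$-map $T(S^4)\to R$ is therefore the same as an invertible element of the $\E_4$-space $Pic_{/R}$ lying over $S^2$. This is a map $S^2\to R$ representing a unit, so $T(S^4)\simeq P$.

In the Snaith case, $\Omega^4S^6$ is the free $\E_4$-space on the pointed space $S^2$. So $\S[\Omega^4S^6]$ is the free $\E_4$-ring on the summand $\Sigma^\infty S^2$ of $\S[S^2]$. The map $S^2\to\Omega^4S^6\to BU$ generates $\pi_2BU$.
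\end{proof}

\begin{defi}
In both cases let $u\in\pi_2T(Y_{r_0})$ be the generator, and put $D_r=T(Y_r)[u^{-1}]$ for $r\geq r_0$. Thus $D_{r_0}\simeq P$, and the colimit of the $D_r$ is $MUP$ or $\Sn$.
\end{defi}

\begin{defi}\label{def:alpha}
Let $Z\subset Y$ be a subcomplex and let $\Phi$ be the fiber of $\Omega^4Z\to\Omega^4Y$. The map $\xi$ is canonically trivial on $\Phi$, which gives a map $\Sigma^\infty\Phi\to\S[\Phi]\to T(Z)$. For $j\geq6$ we define a homomorphism
\[
\alpha\colon\pi_j(Y,Z)\cong\pi_{j-5}\Phi\to\pi_{j-5}\Sigma^\infty\Phi\to\pi_{j-5}T(Z).
\]
It is natural in $Z$. By the relative Hurewicz theorem we have $\pi_{2r}(Y,Y_{r-1})\cong H_{2r}(Y;\Z)$. So for $r>r_0$ we obtain a homomorphism
\[
\alpha\colon H_{2r}(Y;\Z)\to\pi_{2r-5}D_{r-1}.
\]
\end{defi}

\begin{prop}\label{prop:cells}
Let $r>r_0$ and let $\gamma_1,\dots,\gamma_s$ be any basis of $H_{2r}(Y;\Z)$. Then $D_r$ is obtained from $D_{r-1}$ by attaching even cells along $\alpha(\gamma_1),\dots,\alpha(\gamma_s)$.
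\end{prop}

\begin{proof}
Represent each $\gamma_i$ by a map from a $2r$-disc to $Y_r$ with boundary in $Y_{r-1}$. Attaching these discs to $Y_{r-1}$ gives a simply connected complex whose map to $Y_r$ is a homology isomorphism, hence an equivalence. Since $T$ preserves colimits, $T(Y_r)$ is obtained from $T(Y_{r-1})$ by one pushout along $T(S^{2r-1})\to T(\ast)=\S$ for each $i$.

The disc trivializes $\xi$ on $\Omega^4S^{2r-1}$ as an $\E_4$-map. Since $S^{2r-5}$ is connected, this gives
\[
T(S^{2r-1})\simeq\S[\Omega^4\Sigma^4S^{2r-5}]\simeq F(S^{2r-5}).
\]
The map to $\S$ is the augmentation, which is null on the generator. The map to $T(Y_{r-1})$ takes the generator to $\alpha(\gamma_i)$, by Definition \ref{def:alpha}. Finally, inverting $u$ commutes with attaching cells, by the universal properties of the two constructions.
\end{proof}

\begin{lem}\label{lem:twice}
Let $r>r_0$ and $\gamma\in H_{2r+2}(Y;\Z)$. Then $2\alpha(\gamma)\in\pi_\ast D_r$ is in the image of $\pi_\ast D_{r-1}$.
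\end{lem}

\begin{proof}
Consider the exact sequence of a triple
\[
\pi_{2r+2}(Y,Y_{r-1})\to\pi_{2r+2}(Y,Y_r)\to\pi_{2r+1}(Y_r,Y_{r-1}).
\]
Since $Y_{r-1}$ is $3$-connected, homotopy excision identifies the last group with $\pi_{2r+1}$ of a wedge of $2r$-spheres. This group is killed by $2$. So $2\gamma$ lifts to the first group, and the claim follows from the naturality of $\alpha$.
\end{proof}

\subsection{The Equivalence of $\E_4$-rings}\label{sec:equivalence}

We now look for attaching maps of finite order. The first lemma is a well known topological counterpart of Lazard's argument with binomial coefficients.

\begin{lem}\label{lem:lazard}
Let $E$ be a homotopy commutative ring spectrum, and let $n\geq2$ be an integer that is not a prime power. Suppose that $x\in\widetilde E^\ast(\CP^{n-1})$ restricts on $\CP^1$ to a unit of $\pi_\ast E$. Then $x$ vanishes on the attaching map $S^{2n-1}\to\CP^{n-1}$ of the top cell of $\CP^n$.
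\end{lem}

\begin{proof}
Let $o\in\pi_\ast E$ be the value of $x$ on the attaching map, and let $0<i<n$. Let $W$ be the $(2n-2)$-skeleton of $\CP^i\times\CP^{n-i}$. The class $x$ restricts to both factors, giving classes $x_1$ and $x_2$ on the product. By the Atiyah--Hirzebruch spectral sequence, the monomials $x_1^ax_2^b$ generate $E^\ast(W)$ over $E^\ast$. So every class in $E^\ast(W)$ extends over the top cell of the product.

Tensor product of line bundles is classified by a cellular map $\mu\colon\CP^i\times\CP^{n-i}\to\CP^n$, which has degree $\binom ni$ on the top cell. The obstruction to extending $(\mu|_W)^\ast x$ is therefore $\binom nio$, and it vanishes. The integers $\binom ni$ with $0<i<n$ have greatest common divisor $1$, so $o=0$.
\end{proof}

\begin{prop}\label{prop:torsion}
Let $m\geq2$. Suppose, in the Thom case, that $m+1$ is not a prime power, and in the Snaith case that $m$ is not a prime power. Then $H_{2m+4}(Y;\Z)$ has a basis containing an element $\overline\gamma_m$ such that
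\[
(m+1)\,\alpha(\overline\gamma_m)=0\quad\text{in }\pi_{2m-1}D_{m+1}.
\]
\end{prop}

\begin{proof}
Let $L$ be the tautological line bundle on $\CP^m$. The class $L-1$ gives a pointed map $\CP^m\to BU\subset\Omega^4Y$. Choose its adjoint $\ell\colon\Sigma^4\CP^m\to Y$ to be cellular, so that $\CP^{m-1}$ maps to $\Omega^4Y_{m+1}$. Let $\gamma\in H_{2m+4}(Y;\Z)$ be the image under $\ell$ of the top cell.

By Definition \ref{def:alpha}, the class $\alpha(\gamma)$ is, up to sign, the composite
\[
S^{2m-1}\to\Th(\xi|_{\CP^{m-1}})\to T(Y_{m+1})\to D_{m+1},
\]
where the first map attaches the top cell of $\Th(\xi|_{\CP^m})$. In the Thom case, the inclusion $\Th(\xi|_{\CP^{m-1}})\to\Th(\xi|_{\CP^m})$ is
\[
\Sigma^{-2}\Sigma^\infty\CP^m\to\Sigma^{-2}\Sigma^\infty\CP^{m+1},
\]
and the bottom cell maps to $1\in\pi_0D_{m+1}$. In the Snaith case it is
\[
\S\vee\Sigma^\infty\CP^{m-1}\to\S\vee\Sigma^\infty\CP^m,
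\]
and $\CP^1$ maps to $\pm u$, which is a unit in $\pi_\ast D_{m+1}$. Lemma \ref{lem:lazard}, with $n=m+1$ or $n=m$ respectively, shows that $\alpha(\gamma)=0$.

The composite of $\ell$ with $Y\to BU$ classifies the product of $L-1$ with the square of the Bott class. Its Chern character is $\pm\sigma(e^t-1)$, where $\sigma$ generates $H^4(S^4;\Z)$ and $t=c_1(L)$. Cup products vanish on a suspension, so $c_{m+2}=\pm(m+1)!\,ch_{m+2}$ there. Hence
\[
\langle c_{m+2},\gamma\rangle=\pm\frac{(m+1)!}{m!}=\pm(m+1).
\]
In particular $\gamma\neq0$. Write $\gamma=N\overline\gamma_m$, where $N>0$ and $\overline\gamma_m$ belongs to a basis. Then $N$ divides $m+1$, and $N\alpha(\overline\gamma_m)=\alpha(\gamma)=0$.
\end{proof}

\begin{prop}\label{prop:saturated}
The maps of $\E_4$-rings $P\to MUP$ and $P\to\Sn$ are saturated.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cells}, each ring is the colimit of a sequence of finite even extensions $P\simeq D_{r_0}\to D_{r_0+1}\to\cdots$. By the Chinese remainder theorem there are infinitely many positive integers $m$ with
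\[
15\mid m,\qquad 14\mid m+1,\qquad 143\mid m+2.
\]
For such an $m$, none of $m$, $m+1$ and $m+2$ is a prime power, and $m+2$ is odd. The intervals $[m+1,m+3]$ are pairwise disjoint. So it is enough to show that each extension $D_{m+1}\to D_{m+3}$ can be obtained by attaching finitely many even cells, one of which is free.

Proposition \ref{prop:torsion} applies to both $m$ and $m+1$. Put $\alpha=\alpha(\overline\gamma_m)$ and $\alpha'=\alpha(\overline\gamma_{m+1})$. Let $D$ be obtained from $D_{m+1}$ by attaching the cells that correspond to the remaining elements of a basis containing $\overline\gamma_m$. By Proposition \ref{prop:cells} we have $D_{m+2}\simeq D\cup_\alpha e$, and $D_{m+3}$ is a finite even extension of $D\cup_\alpha e\cup_{\alpha'}e$.

We have $(m+1)\alpha=0$ and $(m+2)\alpha'=0$. Since $m+2$ is odd, $\alpha'$ is an integer multiple of $2\alpha'$. By Lemma \ref{lem:twice} it therefore comes from $\pi_\ast D_{m+1}$, and so from $\pi_\ast D$. Proposition \ref{prop:freecell} now gives
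\[
D\cup_\alpha e\cup_{\alpha'}e\simeq D\cup_ae\cup_0e
\]
under $D$, which is the required free cell.
\end{proof}

\begin{thm}\label{thm:main}
There is an equivalence of $\E_4$-rings $MUP\simeq\Sn$ that takes $u$ to $\beta$.
\end{thm}

\begin{proof}
Both rings are even by Theorem \ref{thm:snaith}, and both are saturated over the periodic ring $P$ by Proposition \ref{prop:saturated}. Apply Theorem \ref{thm:unique}.
\end{proof}

\subsection{The Thom Isomorphism and $\E_5$-structures}\label{sec:E5}

We now show that Theorem \ref{thm:main} cannot be improved at any prime. For an $\E_\infty$-ring $R$ and a space $K$, we write $K\odot R$ for the colimit in $\E_\infty$-rings of the constant diagram on $K$ with value $R$.

\begin{rem}\label{rem:facthom}
Let $Q$ be an $\E_5$-algebra over $H\F_p$. The factorization homology of $Q$ over $\mathbb R^5\setminus\{0\}$ is an $\E_1$-algebra, functorially in $Q$ \cite{francis}. If $Q$ underlies an $\E_\infty$-algebra, this is the underlying $\E_1$-algebra of the tensor of $Q$ with $S^4$ \cite[Proposition 5.1]{af}. So for an $\E_\infty$-ring $R$, the graded ring $H_\ast(S^4\odot R;\F_p)$ depends only on the $\E_5$-algebra $H\F_p\otimes R$.
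\end{rem}

The next formula is due to Schlichtkrull \cite{sch}, and in this generality to Rasekh, Stonek and Valenzuela \cite{rsv}. We recall how it follows from the torsor structure.

\begin{lem}\label{lem:tensor}
Let $G$ be a grouplike $\E_\infty$-space and let $R$ be the Thom spectrum of an $\E_\infty$-map $G\to Pic$. Then $S^n\odot R\simeq R\otimes\S[B^nG]$ as $\E_\infty$-$R$-algebras.
\end{lem}

\begin{proof}
The Thom diagonal $\Delta\colon R\to R\otimes\S[G]$ is induced by the diagonal of $G$, so it is an $\E_\infty$-map. The composite
\[
R\otimes R\xrightarrow{1\otimes\Delta}R\otimes R\otimes\S[G]\xrightarrow{\mu\otimes1}R\otimes\S[G]
\]
is an equivalence \cite[Section 4.3]{beardsley}. It is induced by the shear equivalence $(g,h)\mapsto(gh,h)$ of $G\times G$. Since the coaction is counital, this is an equivalence of augmented $\E_\infty$-$R$-algebras. Now suspend $n$ times in that $\infty$-category. The source $S^0\odot R$ becomes $S^n\odot R$, and the target becomes $R\otimes\S[B^nG]$.
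\end{proof}

\begin{lem}\label{lem:nilpotent}
For every prime $p$, the Pontryagin ring $H_\ast(BSU;\F_p)$ is a domain, while $H_\ast(\BUsix;\F_p)$ has a nonzero nilpotent element.
\end{lem}

\begin{proof}
As a space $BU\simeq BSU\times\CP^\infty$. So $H_\ast(BSU;\F_p)$ is a subring of the polynomial ring $H_\ast(BU;\F_p)$.

Next consider the fiber sequence of infinite loop spaces $K(\Z,3)\to\BUsix\to BSU$. Let $w\in H^{2p+2}(K(\Z,3);\F_p)$ be the Bockstein of $P^1\iota_3$, where $P^1=Sq^2$ if $p=2$. This class is nonzero. It is transgressive because $\iota_3$ is, and its transgression vanishes because $BSU$ has no odd cohomology. So $w$ extends to $\BUsix$. Dually, some class $z\in H_{2p+2}(K(\Z,3);\F_p)$ has nonzero image in $H_\ast(\BUsix;\F_p)$. The cohomology of $K(\Z,3)$ is generated as an algebra by primitive classes, so $p$th powers of positive degree elements vanish in its homology. Hence $z^p=0$.
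\end{proof}

\begin{thm}\label{thm:E5}
For every prime $p$, the $H\F_p$-algebras $H\F_p\otimes MUP$ and $H\F_p\otimes\Sn$ are not equivalent as $\E_5$-algebras. Consequently $MUP$ and $\Sn$ are not equivalent as $\E_5$-rings, even after localization or completion at $p$.
\end{thm}

\begin{proof}
Lemma \ref{lem:tensor} gives
\[
S^4\odot MUP\simeq MUP\otimes\S[BSU],\qquad S^4\odot\S[BU]\simeq\S[BU]\otimes\S[\BUsix].
\]
A family of ring maps out of $\S[BU]$ indexed by the connected space $S^4$ inverts $\beta$ at every point if it does so at the base point. So $S^4\odot\Sn$ is obtained from $S^4\odot\S[BU]$ by inverting $\beta$, that is,
\[
S^4\odot\Sn\simeq\Sn\otimes\S[\BUsix].
\]
The rings $H_\ast(MUP;\F_p)$ and $H_\ast(\Sn;\F_p)$ are both polynomial rings with one variable inverted. By Lemma \ref{lem:nilpotent} and the K\"unneth theorem, $H_\ast(S^4\odot MUP;\F_p)$ is a domain and $H_\ast(S^4\odot\Sn;\F_p)$ is not. The first claim now follows from Remark \ref{rem:facthom}. The second follows because localizing or completing a ring at $p$ does not change its tensor product with $H\F_p$.
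\end{proof}

\begin{cor}
For $k\geq1$ the following are equivalent:
\begin{enumerate}
\item $MUP$ and $\Sn$ are equivalent as $\E_k$-rings;
\item their $p$-completions are equivalent as $\E_k$-rings for some prime $p$;
\item $k\leq4$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:E5}.
\end{proof}

\appendix

\section{Thom structures and orientations of Snaith's ring}\label{appendix}

Theorem \ref{thm:main} shows that $\Sn$ is an $\E_4$-Thom spectrum and that it receives an $\E_4$-map from $MU$. In this appendix we show that neither statement holds for $\E_\infty$. All homology has coefficients in $\F_2$.

Write $H_\ast BU=\F_2[b_1,b_2,\dots]$ with $|b_i|=2i$, so that $H_\ast\Sn=(H_\ast BU)[b_1^{-1}]$. Let $p_n$ be the $n$th Newton polynomial in the $b_i$. Then $p_1=b_1$, $p_3=b_3+b_1b_2+b_1^3$ and $p_{2n}=p_n^2$. For odd $n$ we have $p_n\equiv b_n$ modulo decomposables. Kochman \cite{kochman} proved that
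\begin{equation}\label{eq:kochman}
Q^{2r}p_n=\binom{r-1}{n-1}p_{n+r}.
\end{equation}
In particular
\begin{equation}\label{eq:relations}
Q^4b_1=p_3,\qquad Q^6b_1=b_1^4,\qquad Q^{10}b_1=(Q^4b_1)^2.
\end{equation}
The same formulas hold in $H_\ast MU$, because the Thom isomorphism preserves Dyer--Lashof operations \cite[IX.7]{lms}. The last two relations also appear in Lawson's work on $BP$ \cite{lawson}. Recall that $\E_k$-maps preserve the operation $Q^s$ on classes of degree $d$ when $s-d<k$.

\begin{rem}\label{rem:notE3}
The homology of $MUP$ is graded by the rank of a virtual bundle, and Dyer--Lashof operations double the rank. Snaith's equivalence takes every $b_i$ to a class of rank one. It therefore takes $Q^4b_1=b_3+b_1b_2+b_1^3$ to an inhomogeneous class, so it is not an $\E_3$-map.
\end{rem}

\begin{prop}\label{prop:notthom}
The $\E_5$-ring $\Sn$ is not equivalent to the Thom spectrum of any $\E_5$-map $\xi\colon G\to Pic$.
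\end{prop}

\begin{proof}
Suppose that it is. Let $G_w\subset G$ be the union of the components on which $\xi$ takes the value $S^w$. This gives a second grading of the ring $H_\ast\Sn$, which we call weight. Nonzero classes of weight $w$ have degree at least $w$, and Dyer--Lashof operations double the weight.

Since $H_\ast\Sn$ is a domain, the unit $b_1$ is homogeneous of some weight $w$. Its inverse has degree $-2$ and weight $-w$, so $w\geq2$. But $Q^6b_1=b_1^4$ forces $2w=4w$, a contradiction.
\end{proof}

\begin{prop}\label{prop:noorientation}
There is no map of $\E_9$-rings $MU\to\Sn$.
\end{prop}

\begin{proof}
For $y\in H_{2n}\Sn$ put $\varphi(y)=\sum_{j\geq0}Q^{2n+2j}(y)z^j$. The Cartan formula shows that $\varphi$ is a ring homomorphism to $(H_\ast\Sn)[[z]]$. It takes $H_\ast BU$ into $(H_\ast BU)[[z]]$. By \eqref{eq:kochman},
\[
\varphi(b_1)\equiv b_1^2+p_3z+b_1^4z^2\pmod{z^3},\qquad
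\varphi(p_3)\equiv p_3^2+p_7z+p_5^2z^4\pmod{z^5}.
\]
Define additive operations on $H_2\Sn$ by
\[
\Theta_1(y)=Q^6y+y^4,\qquad\Theta_2(y)=Q^{10}y+(Q^4y)^2.
\]
Suppose that an $\E_9$-map exists, and let $t\in H_2\Sn$ be the image of the generator of $H_2MU$. Then $\Theta_1(t)=\Theta_2(t)=0$ by \eqref{eq:relations}. Also $Sq^2_\ast t=1$, because the $2$-cell of $MU$ is attached by $\eta$.

Write $t=f/b_1^j$ with $f\in H_\ast BU$ and $j\geq0$ minimal. The class $Q^6t$ is the coefficient of $z^2$ in $\varphi(f)\varphi(b_1)^{-j}$, so it has a pole of order at most $2j+4$ along $b_1$. The class $t^4$ has a pole of order $4j$. Hence $j\leq2$, and $t$ is a linear combination of
\[
b_1,\qquad y_1=b_2/b_1,\qquad y_2=p_3/b_1^2.
\]

Both operations vanish on $b_1$. The class $\Theta_1(y_1)$ is $b_2^2p_3^2/b_1^6$ plus terms with poles of lower order, so it is nonzero. For $y_2$ we have
\[
\varphi(y_2)\equiv\frac{p_3^2+p_7z+p_5^2z^4}{b_1^4+p_3^2z^2+b_1^8z^4}\pmod{z^5}.
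\]
The coefficient of $z^2$ is $p_3^4/b_1^8=y_2^4$, so $\Theta_1(y_2)=0$. The coefficient of $z$ is $p_7/b_1^4$, which involves $b_7$. The coefficient of $z^4$ is a polynomial in $b_1^{\pm1}$, $p_3$ and $p_5$, which does not. So $\Theta_2(y_2)\neq0$.

It follows that $t$ is $0$ or $b_1$. Both classes are spherical, so $Sq^2_\ast t=0$. This is a contradiction.
\end{proof}

\end{document}
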